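# Hyperbolic spaces in products of trees, without nested coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyalo proved that a visual Gromov hyperbolic space whose boundary has capacity dimension $n$ embeds quasi-isometrically in a product of $n+1$ trees. We give a short proof from the definitions. Earlier proofs first modify a sequence of coverings of the boundary so that sets of the same colour are nested or disjoint. We use the coverings unchanged, and obtain the trees by repeatedly rounding a point to a representative of the set containing it. A change of edge lengths then gives a stronger result: an embedding in an $\ell^1$-product of $n+1$ trees that preserves distances up to an additive constant.

## 1. Introduction

**Theorem A** (Buyalo [Bu, Theorem 1.1]). *Let $X$ be a visual Gromov hyperbolic space whose boundary, with a visual metric, has capacity dimension $n<\infty$. Then $X$ admits a quasi-isometric embedding into a product of $n+1$ metric trees.*

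The space $X$ need not be geodesic or proper, and its boundary need not be compact or doubling. As in [Bu], our trees are simplicial, with unit edges and no bound on valence.

### Previous proofs

Buyalo and Schroeder [BS1] proved the theorem for real hyperbolic spaces. Buyalo's general proof has three stages.

1. Take an $(n+1)$-coloured covering of the boundary at each scale $r^j$. Modify these coverings, by an infinite induction of shrinking and merging, so that any two sets of one colour are nested or disjoint with a definite margin [Bu, Proposition 2.3].
2. Order the sets of each colour by inclusion to obtain a tree, and embed the hyperbolic cone over the boundary in the product of these trees.
3. Embed $X$ in that cone.

The simplest earlier proof I know is that of Buyalo, Dranishnikov and Schroeder ([BS2], [BDS]; see also the book [BS3]). It shortens stage 2 by replacing the cone with a graph of balls, the hyperbolic approximation. It requires a study of geodesics in that graph, and it still relies on stage 1. This is also the construction used by Petyt [Pe, §4].

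Coverings are likewise made compatible across scales in the related theorem of Lang and Schlichenmaier [LS, Proposition 4.1], and in Kasprowski's short proof [Ka] of Dranishnikov's coarse embedding theorem.

### What is new

Our proof, which is all of Section 3, eliminates stage 1. No covering is modified, and no relation between coverings at different scales is needed. It also uses no cone metric and no hyperbolic approximation.

All our trees start from the same vertex set, consisting of pairs (boundary point, level). To find the parent of a vertex in the tree of a given colour, we round the point to a representative of the set of that colour containing it. A parent map always defines a tree, so nestedness is unnecessary. An edge has length $1$ if the point lies well inside its set, and length $0$ otherwise. Both distance estimates then follow from one geometric series, which bounds the accumulated rounding error.

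The same construction gives a strengthening that I have not seen in the literature. It is proved in Section 4 and is not needed for Theorem A.

**Theorem B.** *Under the hypotheses of Theorem A, there are simplicial trees $T_0,\dots,T_n$, maps $F_a:X\to T_a$ and a constant $C$ such that*
$$\Big|\sum_{a=0}^n d_{T_a}\big(F_a(x),F_a(y)\big)-|xy|\Big|\le C\qquad\text{for all }x,y\in X.$$

**Credit.** Using one tree per colour, and getting the lower bound from the fact that some colour is useful at each scale, is the strategy of [Dr], [BS1] and [Bu]. Formula (8) below is due to Bonk and Schramm [BoS, Lemma 5.1]; we include its proof. Parent maps with geometrically summable displacements are familiar from dyadic cube constructions such as Christ's [Ch]. The sums of cut-off functions over scales in Section 4 are in the spirit of Assouad [As]. No result from these papers is assumed.

## 2. Definitions

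Write $|xy|$ for the distance in $X$. A map $F$ from $X$ to a metric space is a *quasi-isometric embedding* if there are constants $\Lambda\ge1$ and $\sigma\ge0$ with
$$\Lambda^{-1}|xy|-\sigma\le d(F(x),F(y))\le\Lambda|xy|+\sigma\qquad\text{for all }x,y\in X.$$
Products carry the $\ell^1$-metric. For Theorem A this choice is immaterial.

Fix $o\in X$, and put $|x|=|ox|$ and $(x|y)=\frac12(|x|+|y|-|xy|)$. Then $0\le(x|y)\le\min\{|x|,|y|\}$. The space $X$ is *hyperbolic* if there is $\delta\ge0$ such that, for all $x,x',x''$,
$$(x|x'')\ge\min\{(x|x'),(x'|x'')\}-\delta.\tag{1}$$

The *boundary* $\partial X$ consists of the sequences $(x_i)$ with $(x_i|x_j)\to\infty$, where $(x_i)$ and $(y_i)$ are identified if $(x_i|y_i)\to\infty$. Represent points of $X$ by constant sequences. For $\xi,\eta\in X\cup\partial X$, put $(\xi|\eta)=\inf\liminf_i(x_i|y_i)$, the infimum being over representing sequences. Taking lower limits and then infima shows that (1) holds on $X\cup\partial X$.

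The space $X$ is *visual* if there is $D\ge0$ such that for each $x\in X$ we can choose $\xi_x\in\partial X$ with
$$(x|\xi_x)\ge|x|-D.\tag{2}$$
A metric $\rho$ on $\partial X$ is *visual* if, for some $b>1$, it agrees with $b^{-(\xi|\eta)}$ up to a bounded factor. Moving $o$ changes all Gromov products by a bounded amount, so one base point serves for all these definitions.

Let $Z=(\partial X,\rho)$, and let $B(z,t)$ denote the closed ball in $Z$. A visual metric is bounded, so after rescaling $\rho$ we may assume $\operatorname{diam}Z\le1$.

The *capacity dimension* of $Z$ is the least $n\ge0$ such that, for all sufficiently small $\tau>0$, there is an $(n+1)$-coloured open covering of $Z$ with mesh at most $\tau$ and Lebesgue number at least a fixed positive multiple of $\tau$. Explicitly, we use only the following.

> **(C)** There are $\varepsilon,\tau_0>0$ such that for each $\tau\in(0,\tau_0]$ there are families $\mathcal U^0,\dots,\mathcal U^n$ of subsets of $Z$ with these properties. Each family consists of pairwise disjoint nonempty sets of diameter at most $\tau$. Every ball $B(z,\varepsilon\tau)$ lies in a member of one of the families.

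The indices $a\in\{0,\dots,n\}$ are the *colours*.

## 3. Proof of Theorem A

Fix $r=\min\{1/4,\ \varepsilon/7,\ \tau_0\}$.

### Step 1. Rounding maps

For $j\ge2$, apply (C) with $\tau=r^{j-1}$. Let $p_j^a:Z\to Z$ collapse each member of $\mathcal U^a$ to a chosen point of that member, and fix all remaining points. This is well defined because the members are disjoint. Let every $p_1^a$ be the constant map to one point $z_*\in Z$. For all $j\ge1$ and $z\in Z$ we have
$$\rho(z,p_j^a(z))\le r^{j-1}\quad\text{for every colour }a,\tag{3}$$
$$p_j^a\text{ is constant on }B(z,7r^j)\quad\text{for some colour }a.\tag{4}$$

### Step 2. The trees

Let $V=Z\times\{1,2,\dots\}$. For each colour $a$, form a graph $S_a$ on $V\cup\{(z_*,0)\}$ by joining each $(z,j)\in V$ to its *parent*
$$\big(p_j^a(z),\,j-1\big).$$
Call this edge $e(z,j)$, and call $j$ the *level* of both the vertex $(z,j)$ and the edge. Every vertex of $V$ has exactly one neighbour of lower level, and taking parents leads to the root $(z_*,0)$. Hence $S_a$ is a tree.

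Give $e(z,j)$ **length $1$ if $p_j^a$ is constant on $B(z,5r^j)$, and length $0$ otherwise.** Let $d_a(u,v)$ be the length of the path from $u$ to $v$ in $S_a$. Contracting the edges of length $0$ gives a simplicial tree $T_a$, in which the images of $u$ and $v$ are at distance $d_a(u,v)$.

### Step 3. Counting edges

For $u=(z,s)$ and $v=(w,t)$ in $V$, put
$$k=\max\{\,j\in\mathbb Z:\ 0\le j\le\min\{s,t\},\ \rho(z,w)\le r^j\,\},\qquad\Delta(u,v)=(s-k)+(t-k).$$
We claim that
$$\Delta(u,v)-2\ \le\ \sum_{a=0}^n d_a(u,v)\ \le\ (n+1)\big(\Delta(u,v)+2\big).\tag{5}$$

In a given tree $S_a$, denote the ancestors of $u$ by $(z_j,j)$, $0\le j\le s$, and those of $v$ by $(w_j,j)$, $0\le j\le t$. A vertex counts as its own ancestor. By (3),
$$\rho(z,z_j)\le r^j+r^{j+1}+\dots\le2r^j,\qquad\text{and likewise}\qquad\rho(w,w_j)\le2r^j.\tag{6}$$

Let $m=m_a$ be the largest level of a common ancestor of $u$ and $v$. The path from $u$ to $v$ has two branches. The $u$-branch consists of the edges $e(z_j,j)$ with $m<j\le s$, and the $v$-branch of the edges $e(w_j,j)$ with $m<j\le t$. Since $z_m=w_m$, (6) gives $\rho(z,w)\le4r^m\le r^{m-1}$. Therefore
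$$m\le k+1.\tag{7}$$

*Upper bound.* Suppose $m+2\le j\le k$. By (6),
$$\rho(z_j,w_j)\le2r^j+r^j+2r^j=5r^j.$$
But $p_j^a(z_j)\ne p_j^a(w_j)$, because $j-1>m$. So both edges of level $j$ on the path have length $0$. Every other edge of the path has level $m+1$ or level greater than $k$. There are at most $2$ of the first kind and at most $\Delta(u,v)$ of the second. Hence $d_a(u,v)\le\Delta(u,v)+2$ for each $a$.

*Lower bound.* Suppose $k+2\le j\le s$. By (4), choose a colour $a$ such that $p_j^a$ is constant on $B(z,7r^j)$, and work in $S_a$. By (6) this ball contains $B(z_j,5r^j)$, so $e(z_j,j)$ has length $1$. By (7) this edge lies on the $u$-branch. Thus the $u$-branches in the $n+1$ trees have total length at least $s-k-1$. Likewise the $v$-branches have total length at least $t-k-1$. This proves (5).

### Step 4. Returning to $X$

Write $A\doteq A'$ if $|A-A'|$ is bounded independently of the points involved. For $x,y\in X$,
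$$(x|y)\doteq\mu:=\min\{|x|,\ |y|,\ (\xi_x|\xi_y)\}.\tag{8}$$
Indeed, (1), (2) and $(x|y)\le\min\{|x|,|y|\}$ give
$$
\begin{aligned}
(x|y)&\ge\min\{(x|\xi_x),(\xi_x|\xi_y),(\xi_y|y)\}-2\delta\ \ge\ \mu-D-2\delta,\\
(\xi_x|\xi_y)&\ge\min\{(\xi_x|x),(x|y),(y|\xi_y)\}-2\delta\ \ge\ (x|y)-D-2\delta,
\end{aligned}
$$
and the second line implies $\mu\ge(x|y)-D-2\delta$.

Put $R=\log_b(1/r)$ and define
$$\iota:X\to V,\qquad\iota(x)=\big(\xi_x,\ 1+\lfloor|x|/R\rfloor\big).$$
For $u=\iota(x)$ and $v=\iota(y)$ we have $Rs\doteq|x|$, $Rt\doteq|y|$ and
$$k=\min\Big\{s,\ t,\ \big\lfloor-R^{-1}\log_b\rho(\xi_x,\xi_y)\big\rfloor\Big\},$$
where the last entry is $\infty$ if $\xi_x=\xi_y$. Since $\rho$ is visual, $Rk\doteq\mu\doteq(x|y)$. Hence
$$R\,\Delta(\iota(x),\iota(y))\doteq|x|+|y|-2(x|y)=|xy|.\tag{9}$$

Let $F_a(x)$ be the image of $\iota(x)$ in $T_a$. By (5) and (9), there is a constant $\sigma$ such that
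$$\frac1R|xy|-\sigma\ \le\ \sum_{a=0}^n d_{T_a}\big(F_a(x),F_a(y)\big)\ \le\ \frac{n+1}R|xy|+\sigma$$
for all $x,y\in X$. So $(F_0,\dots,F_n)$ is a quasi-isometric embedding. $\qquad\blacksquare$

## 4. Proof of Theorem B

The factor $n+1$ in (5) appears because several colours may count the same level. We keep the trees $S_a$ and the map $\iota$, and share each level among the colours by a partition of unity.

**Weights.** Let
$$g_j^a(z)=\inf\{\rho(z,z'):\ p_j^a(z')\ne p_j^a(z)\}.$$
If $p_j^a$ is constant, then $g_j^a\equiv\infty$. Otherwise $g_j^a$ is $1$-Lipschitz. Indeed, on one fibre of $p_j^a$ it is the distance to a fixed set, while at points $z,z'$ of different fibres both values lie in $[0,\rho(z,z')]$. So the function
$$\psi_j^a=\min\big\{1,\ \max\{0,\ r^{-j}g_j^a-3\}\big\}$$
is $r^{-j}$-Lipschitz, and $\max_a\psi_j^a\equiv1$ by (4). Put
$$\varphi_j^a=\max_{c\le a}\psi_j^c-\max_{c<a}\psi_j^c,$$
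where the empty maximum is $0$. Then $\varphi_j^a$ is $2r^{-j}$-Lipschitz, $0\le\varphi_j^a\le\psi_j^a$, and $\sum_a\varphi_j^a\equiv1$. In particular,
$$\varphi_j^a(z)=0\quad\text{if }p_j^a\text{ is not constant on }B(z,3r^j).\tag{10}$$

**Edge lengths.** Put
$$h_a(z,j)=\sum_{i=1}^j\varphi_i^a(z).$$
This is nondecreasing in $j$ and $4r^{-j}$-Lipschitz in $z$, and $\sum_a h_a(z,j)=j$.

For a vertex $q$ of $S_a$, let $H_a(q)$ be the maximum of $h_a$ over the ancestors of $q$. Give the edge from $q$ to its parent $q'$ the new length
$$\lfloor RH_a(q)\rfloor-\lfloor RH_a(q')\rfloor,$$
a nonnegative integer. Let $d_a'$ denote the resulting path length. Contract the edges of length $0$ and subdivide the others into unit edges. This gives a new simplicial tree $T_a$ that realises $d_a'$.

**Distances.** Fix $a$ and use the notation of Step 3. By (6) and the Lipschitz bound, $|h_a(z_i,i)-h_a(z,i)|\le8$ for $0\le i\le s$. Taking maxima over $i\le j$ gives
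$$|H_a(z_j,j)-h_a(z,j)|\le8\qquad(0\le j\le s).$$
The same holds for $w$. The edge lengths telescope along each branch, so
$$d_a'(u,v)\doteq R\big(h_a(z,s)-h_a(z,m)+h_a(w,t)-h_a(w,m)\big).\tag{11}$$

We next show that $|h_a(z,m)-h_a(z,k)|\le1$. If $m\ge k$, this follows from (7). Suppose $m<k$. For $m+2\le j\le k$, the points $z_j$ and $w_j$ lie in $B(z,3r^j)$ by (6), and they have different images under $p_j^a$. So $\varphi_j^a(z)=0$ by (10), and
$$h_a(z,k)-h_a(z,m)=\varphi_{m+1}^a(z)\in[0,1].$$
By symmetry, $|h_a(w,m)-h_a(w,k)|\le1$ as well.

We may therefore replace $m$ in (11) by $k$, which does not depend on the colour. Summing over the colours gives
$$\sum_{a=0}^n d_a'(u,v)\doteq R\big((s-k)+(t-k)\big)=R\,\Delta(u,v).$$
Let $F_a(x)$ be the image of $\iota(x)$ in $T_a$. Theorem B now follows from (9). $\qquad\blacksquare$
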